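# Non-Commutative Vortices and Their Matrix Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the moduli problem for $U(N)$ vortices with $N_f\ge N$ flavours on the non-commutative plane. For every charge and every non-zero value of the non-commutativity $\vartheta$, we prove from the field equations that the moduli space is the $U(k)$ quotient which Hanany and Tong predicted from D-branes. For $N_f=N$ we then compare the quotient metric with the metric that governs vortex scattering. The two are uniformly equivalent, and their Kähler forms are equivariantly symplectomorphic at exactly the predicted Fayet–Iliopoulos parameter. As $\vartheta$ approaches its critical value, the ratio of the two metrics tends to one, uniformly on the whole moduli space.

## 1 Introduction and Preview

Slowly moving solitons follow geodesics of the $L^2$, or Manton, metric on their moduli space. For instantons, the ADHM construction computes this metric from finite matrices. Hanany and Tong [1] proposed an analogous construction for vortices in $U(N)$ gauge theory with coupling $e^2$, Higgs expectation value $\sqrt\zeta$ and $N+M$ flavours, on the plane $[x^1,x^2]=-i\vartheta$.

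Let $V=\mathbb C^k$, and consider matrices $Z:V\to V$, $\psi:V\to\mathbb C^N$ and $\tilde\psi:\mathbb C^M\to V$. (Our $\psi,\tilde\psi$ are the adjoints of those in [1].) Their brane argument identifies the moduli space $\mathcal V_k$ of charge $k$ vortices with

$$
\mathcal M_k(r)=\big\{[Z^\dagger,Z]+\psi^\dagger\psi-\tilde\psi\tilde\psi^\dagger=r\big\}\big/U(k),\qquad r=2\pi\Big(\frac1{e^2}+\vartheta\zeta\Big).\tag{1}
$$

They also observed that the quotient metric $g_{\mathcal M}$ is not the Manton metric $g_{\mathcal V}$.

For $\vartheta=0$ the identification is now understood. Eto, Isozumi, Nitta, Ohashi and Sakai recovered the matrices from holomorphic data [2], and Venugopalan and Woodward proved that these data determine solutions [3], extending Taubes' theorem. These results do not compare the two metrics.

Much less is known for $\vartheta\ne0$. In the abelian theory, Jatkar, Mandal and Wadia expanded coincident vortices at large $\vartheta$ [4]. Bak, Lee and Park constructed rotationally symmetric solutions for $\vartheta_c\le\vartheta<0$, where $\vartheta_c=-1/e^2\zeta$, and found the modes that become light at $\vartheta_c$ [5]. Tong gave a formal series for arbitrary positions when $\vartheta>0$, leaving its convergence open [6]. We know of no earlier general existence or classification theorem, even for $N=1$.

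Here are our results. Section 2 defines the class of fields, and Sections 3 and 4 prove the following.

**Theorem 1.** *Let $\vartheta\neq0$, $N\ge1$ and $M,k\ge0$. Gauge equivalence classes of finite energy vortices of charge $k$ are in bijection with $\mathcal M_k(r)$. For $r\ne0$ the solutions depend real-analytically on the matrices. There are no solutions with $k<0$.*

In particular, for $M=0$ there are no vortices of positive charge below $\vartheta_c$. For $M>0$ the moduli space undergoes the transition at $\vartheta_c$ predicted in [1].

Theorem 1 sees only the sign of $r$. Sections 5 and 6 show that its value, and the metric $g_{\mathcal M}$, also have a meaning in the field theory.

**Theorem 2.** *Let $M=0$, $\vartheta\ne0$ and $r>0$.*

*(a) The Manton metric is complete and Kähler, and $C^{-1}g_{\mathcal M}\le g_{\mathcal V}\le Cg_{\mathcal M}$ on all of $\mathcal V_k$. The constant $C$ depends only on $k$, $N$ and $e^2\zeta\vartheta$.*

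*(b) The two Kähler forms differ by $i\partial\bar\partial f$ for a globally defined function $f$. They are related by a symplectomorphism commuting with $SU(N)$ and with spatial rotations.*

*(c) The best constant $C$ tends to $1$ as $\vartheta\downarrow\vartheta_c$.*

Our existence proof adapts the variational method of Donaldson, Simpson and Bradlow [7] to operators. The idea of treating a non-commutative soliton equation as an infinite-dimensional version of King's quiver equation [8] is due to Nekrasov. The corresponding existence statement for instantons is recorded as a conjecture in [9]. Part (c) is in the spirit of the dissolving limit on a sphere [10], though here the moduli space is non-compact.

## 2 Vortices

The Bogomolny equations are $B=e^2(qq^\dagger-\zeta)$ and $\mathcal D_zq=0$, where $q$ is an $N\times(N+M)$ matrix. Their entries are now operators on the Fock space $\mathcal F$, and $\int d^2x=2\pi|\vartheta|\,{\rm Tr}$. We realise $\mathcal F$ as entire functions of $w$, with $a=\partial_w$ and $a^\dagger=w$, and write $\mathcal D$ for the common domain of $a$ and $a^\dagger$. Set

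$$
\sigma={\rm sign}\,\vartheta,\qquad\beta=e^2\zeta|\vartheta|,\qquad\rho=\frac{e^2r}{2\pi},\qquad t=\sigma+\beta=\sigma\rho,
$$

$$
X=\frac{x^1-ix^2}{\sqrt{2|\vartheta|}},\qquad T=X-\frac{i\vartheta(A_1-iA_2)}{\sqrt{2|\vartheta|}},\qquad Q=e\sqrt{|\vartheta|}\;q .
$$

Thus $X=a$ for $\vartheta>0$ and $X=a^\dagger$ for $\vartheta<0$. Since $[T,T^\dagger]=\sigma-|\vartheta|B$, the equations become

$$
TQ=QX,\qquad \mu\equiv[T,T^\dagger]+QQ^\dagger-t=0.\tag{2}
$$

The second is read as a quadratic form on $\mathcal D$. The kinetic energy is $(2\pi/e^2)(\|\dot T\|^2+\|\dot Q\|^2)$, where $\|\cdot\|$ denotes the Hilbert–Schmidt norm. We strip off the factor $2\pi/e^2$ from both metrics and rescale the matrices accordingly, so that (1) holds with $\rho$ in place of $r$.

### The Space of Fields

Call a bounded operator *tame* if its commutators with $x^1$ and $x^2$ are bounded. Tame operators preserve $\mathcal D$ and form a $*$-algebra closed under holomorphic functional calculus [11, Chs. 5–6]. Call a tame operator of finite rank *elementary*. Equivalently, its range and that of its adjoint are finite-dimensional subspaces of $\mathcal D$. For a tame Hermitian operator, the projection onto an isolated finite-dimensional eigenspace is elementary.

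A *pair* consists of an operator $T=X+(\text{bounded})$ on $H=\mathcal F^N$ and a tame operator $Q=(Q_1,Q_2):\mathcal F^N\oplus\mathcal F^M\to H$, such that:

- $TQ=QX$;
- $QQ^\dagger-\beta$ and $T^\dagger Q-QX^\dagger$ are Hilbert–Schmidt;
- $Q_1^\dagger Q_1-\beta$ and $Q_2$ are compact.

The second condition is finiteness of the energy. The third says that $q$ tends to the chosen vacuum at infinity. Together they make $Q_1$ Fredholm, and the charge is its winding number $k=\sigma\,{\rm ind}\,Q_1$. A *vortex* is a pair with $\mu=0$.

An invertible tame $\gamma$ acts by $(T,Q)\mapsto(\gamma T\gamma^{-1},\gamma Q)$. Pairs related in this way are *isomorphic*, and they are gauge equivalent if $\gamma$ is unitary. We may add to $H$ a finite-dimensional space, or remove a finite-dimensional subspace of $\mathcal D$. A shift operator identifies the result with $\mathcal F^N$ again, and changes $X$ by a bounded operator.

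Let $W$ be the Hilbert space of operators $\xi$ for which $\xi$, $[T,\xi]$ and $[T^\dagger,\xi]$ are Hilbert–Schmidt. It is a Banach algebra, and an ideal among the tame operators. Write $W_h$ for its Hermitian part and $\delta_\xi=([\xi,T],\xi Q)$. We use two facts.

**(W1)** In an eigenbasis $e_i$ of $u\in W_h$, we have $[u,T]_{ij}=(u_i-u_j)T_{ij}$. If $u_i\neq u_j$, one of the two vectors lies in $\mathcal D$, so this makes sense. If $u_i=u_j$ the entry vanishes, as one sees by differentiating $\langle e_i,[u,e^{isx}]e_j\rangle=0$ at $s=0$, for $x=x^1,x^2$. By dominated convergence, the elementary operators $u_\epsilon={\rm sign}(u)(|u|-\epsilon)_+$ tend to $u$ in $W$.

**(W2)** A bounded sequence $u_n\in W_h$ has a subsequence converging weakly in $W$ and strongly as operators. Indeed, $u_nf$ is bounded in $\mathcal D$ for each $f\in\mathcal D$, and the inclusion $\mathcal D\subset H$ is compact.

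### Stability

For an elementary orthogonal projection $\Pi$, with $\Pi^\perp=1-\Pi$,

$$
{\rm Tr}\,\Pi\mu=\|\Pi T\Pi^\perp\|^2-\|\Pi^\perp T\Pi\|^2+\|\Pi Q\|^2-t\,{\rm Tr}\,\Pi.\tag{3}
$$

Call a non-zero finite-dimensional subspace of $\mathcal D$ a *sub* if it is $T$-invariant. Call it a *quotient* if it is $T^\dagger$-invariant and killed by $Q^\dagger$. A pair is *stable* if it has

- no quotient, when $t>0$;
- no sub, when $t<0$;
- neither, when $t=0$.

By (3), every vortex with $t\ne0$ is stable.

## 3 Matrices

Call $(Z,\psi,\tilde\psi)$ *observable* if $\ker\psi$ contains no non-zero $Z$-invariant subspace. Call it *controllable* if the image of $\tilde\psi$ generates $V$ under $Z$. A triple is *stable* if it is observable for $r>0$, controllable for $r<0$, and both for $r=0$.

By King's theorem [8], each stable $GL(V)$-orbit meets the locus (1) in a single $U(k)$-orbit. For $r\neq0$ every point of the locus is stable. The result of this section is:

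**Proposition 3.** *Isomorphism classes of stable pairs of charge $k$ are in bijection with $GL(V)$-orbits of stable triples. Each class contains a pair whose $\mu$ is Hilbert–Schmidt. No stable pair has $k<0$.*

Write $f=\sum f_jw^j$, and let $Rf=(f-f(0))/w$. Then $R|n\rangle=n^{-1/2}|n-1\rangle$. So $R$ is in the Schatten class $S_4$, the operator norm of $R^j$ is $(j!)^{-1/2}$, and

$$
Ra^\dagger=1,\qquad a^\dagger R=1-|0\rangle\langle0|,\qquad[a,R]=-R^2.
$$

We identify $\mathbb C^N$ with the constant functions in $\mathcal F^N$.

**Lemma 4.** *(i) Every linear map $\Phi:V\to\mathcal F^N$ can be written uniquely as*

$$
\Phi=\psi+a^\dagger\eta-\eta Z,\qquad\psi:V\to\mathbb C^N,\quad\eta:V\to\mathcal D .
$$

*Here $\psi={\rm ev}_Z\Phi\equiv\sum_j\Phi_jZ^j$.*

*(ii) A compact tame operator commuting with $a$, or with $a^\dagger$, is zero.*

*Proof.* (i) Take $\eta=\sum_jR^{j+1}\Phi Z^j$; the sum telescopes. If $\Phi=0$, applying $R$ gives $\eta=R\eta Z=R^j\eta Z^j\to0$, which proves uniqueness.

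(ii) An operator commuting with $a$ acts on the coherent states $e^{\lambda w}$ by an entire matrix function of $\lambda$. Normalised coherent states tend weakly to zero as $\lambda\to\infty$. By compactness the function vanishes at infinity, and hence everywhere. For $a^\dagger$, take adjoints. ∎

### Negative $\vartheta$

Given a triple, take $H=\mathcal F^N\oplus V$ and

$$
T=\begin{pmatrix}a^\dagger&\psi\\0&Z\end{pmatrix},\quad Q=\sqrt\beta\begin{pmatrix}1&L\\0&\chi\end{pmatrix},\quad L=\sum_{j\ge0}\psi Z^j\tilde\psi\,R^{j+1},\quad\chi f=\sum_{j\ge0}Z^j\tilde\psi f_j.\tag{4}
$$

The identities $La^\dagger-a^\dagger L=\psi\chi$ and $\chi a^\dagger=Z\chi$ give $TQ=Qa^\dagger$. Also $L\in S_4$, the commutator $[a,L]$ is Hilbert–Schmidt, and $\chi$ is elementary. So (4) is a pair of charge $k$ with Hilbert–Schmidt $\mu$.

Conversely, take any pair. The kernel of $Q_1$ is finite-dimensional and $a^\dagger$-invariant, hence zero. Put $V=\ker Q_1^\dagger$, and identify $\mathcal F^N\oplus V$ with $H$ by $(f,y)\mapsto\beta^{-1/2}Q_1f+y$. Then $T$ is upper triangular, with diagonal $(a^\dagger,Z)$ and some corner $\Phi$.

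Conjugating by $\left(\begin{smallmatrix}1&\eta\\0&1\end{smallmatrix}\right)$ replaces $\Phi$ by $\Phi+\eta Z-a^\dagger\eta$. By Lemma 4(i), exactly one choice of $\eta$ makes this a constant $\psi$. The $V$-component of $Q_2$ intertwines $a^\dagger$ with $Z$, so it equals $\sqrt\beta\chi$ for a unique $\tilde\psi$. The other component equals $\sqrt\beta L$ by Lemma 4(ii).

An isomorphism between two pairs of the form (4) is the identity on $\mathcal F^N$. By the uniqueness of $\eta$, it is therefore an element of $GL(V)$.

It remains to match the notions of stability. An eigenvector $(f,y)$ of $T$ satisfies $Zy=\lambda y$ and $(w-\lambda)f+\psi y=0$, which forces $\psi y=0$ and $f=0$. So there is no sub exactly when the triple is observable. The quotients are the $Z^\dagger$-invariant subspaces of $\ker\tilde\psi^\dagger$, so there is none exactly when the triple is controllable. Since $t=-\rho$, the two notions agree.

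### Positive $\vartheta$

Now $t=\rho>0$. Given a triple, define $\iota=\psi e^{wZ}:V\to\mathcal F^N$. It satisfies $a\iota=\iota Z$, and is injective exactly when the triple is observable. In that case let $P$ project onto $\iota V$, and take

$$
H=(\iota V)^\perp,\quad T=P^\perp aP^\perp,\quad Q=\sqrt\beta\,P^\perp(1,L),\quad L=\sum_{j\ge0}\psi Z^j\tilde\psi\,(R^\dagger)^{j+1}.\tag{5}
$$

We have $[a,L]f=\iota\tilde\psi f(0)$. As before, (5) is a pair of charge $k$ with Hilbert–Schmidt $\mu$. It is stable because $Q_1$ is onto.

Conversely, take a stable pair. The space $\ker Q_1^\dagger$ is $T^\dagger$-invariant. Its image under $Q_2^\dagger$ is finite-dimensional and $a^\dagger$-invariant, hence zero. Stability then forces $\ker Q_1^\dagger=0$.

The space $V=\ker Q_1$ is $a$-invariant. Put $Z=a|_V$ and let $\psi$ be evaluation at $w=0$. By Taylor's formula, the inclusion of $V$ is $\iota$.

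Write $Q_2=Q_1L'$ with $L'$ compact and tame. Then $[a,L']=\iota\chi'$ for some $\chi':\mathcal F^M\to V$. We are free to add $\iota\eta^\dagger$ to $L'$, which adds $Z\eta^\dagger-\eta^\dagger a$ to $\chi'$. By the adjoint of Lemma 4(i), exactly one choice gives $\chi'f=\tilde\psi f(0)$. Then $L'=L$ by Lemma 4(ii). Only a basis of $V$ was chosen, so Proposition 3 follows. ∎

## 4 Solutions

We now show that every isomorphism class of stable pairs contains exactly one vortex, up to gauge transformations.

### Uniqueness

Suppose $\gamma$ relates two stable vortices. By polar decomposition we may take $\gamma$ positive. For both vortices $QQ^\dagger-\beta$ is compact, so $\gamma-1$ is compact. If $\gamma\ne1$ then, after exchanging the vortices if necessary, its largest eigenvalue exceeds $1$.

Let $\Pi$ project onto that eigenspace. Acting with $\gamma$ strictly increases $\|\Pi T\Pi^\perp\|$ and $\|\Pi Q\|$, and strictly decreases $\|\Pi^\perp T\Pi\|$, except where these vanish. Since (3) is zero for both vortices, all three vanish. The eigenspace is then both a sub and a quotient, contradicting stability.

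### Existence

Fix a stable pair with Hilbert–Schmidt $\mu$.

**Lemma 5.** *There is $c_0>0$ with $\|\delta_u\|^2\ge c_0\|u\|_W^2$ for all $u\in W_h$.*

*Proof.* We have

$$
\|\delta_u\|^2=\|[u,T]\|^2+\beta\|u\|^2+{\rm Tr}\,u^2(QQ^\dagger-\beta).
$$

The last term is continuous for the convergence in (W2). So if unit vectors $u_n\in W_h$ had $\delta_{u_n}\to0$, a subsequence would have a limit $u\ne0$ with $\delta_u=0$. An eigenspace of $u$ with non-zero eigenvalue would be both a sub and a quotient. ∎

For $u\in W_h$ and $\varphi(x)=e^x-1-x$, define

$$
\begin{aligned}
I(u)&={\rm Tr}\,\mu u+\int_0^1(1-s)\Big(\|e^{su/2}[u,T]e^{-su/2}\|^2+\|e^{su/2}uQ\|^2\Big)ds\\
&={\rm Tr}\,\mu u+\sum_{i,j}\varphi(u_i-u_j)|T_{ij}|^2+\sum_i\varphi(u_i)\|Q^\dagger e_i\|^2 .
\end{aligned}\tag{6}
$$

The first line shows that $I$ is real-analytic and, by Fatou's lemma, lower semicontinuous for the convergence in (W2). The second shows that $I$ is convex along rays. On any set of $u$ bounded in operator norm, Lemma 5 gives a constant $c_1>0$ with

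$$
I(u)\ge{\rm Tr}\,\mu u+c_1\|u\|_W^2.\tag{7}
$$

Suppose two operators differ only in the rows and columns through a finite-dimensional subspace of $\mathcal D$. We define the difference of their squared norms by summing over those rows and columns; it is finite. With this convention, for elementary $u$ and $\gamma=e^{u/2}$,

$$
I(u)=\big(\|\gamma T\gamma^{-1}\|^2-\|T\|^2\big)+\big(\|\gamma Q\|^2-\|Q\|^2\big)-t\,{\rm Tr}\,u.\tag{8}
$$

For elementary Hermitian $\xi$ it follows that

$$
I\big(\log(\gamma e^\xi\gamma)\big)=I(u)+I_\gamma(\xi),\tag{9}
$$

where $I_\gamma$ is (8) for the transformed pair. By (W1) and continuity, (9) holds for all $u\in W_h$. The derivative of $I_\gamma$ at $0$ is the transformed $\mu$. Hence any critical point $u$ of $I$ gives a vortex. The transformed fields still form a pair, because $\gamma-1\in W$.

**Claim.** *The set $\{I\le0\}$ is bounded in Hilbert–Schmidt norm.*

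Given this, (7) bounds the set in $W$. By semicontinuity $I$ attains its minimum, and existence follows.

To prove the claim, suppose $I(u_n)\le0$ with $\|u_n\|\to\infty$, and put $v_n=u_n/\|u_n\|$. By convexity, $I(sv_n)\le0$ for each fixed $s>0$ and all large $n$. By (7), $c_1\|v_n\|_W^2\le-{\rm Tr}\,\mu v_n$. A subsequence therefore converges, as in (W2), to some $v$ with ${\rm Tr}\,\mu v\le-c_1$. In particular $v\neq0$, and $I(sv)\le0$ for all $s>0$.

No exponentially growing term can then occur in (6). In an eigenbasis of $v$,

$$
T_{ij}=0\ \text{ if }v_i>v_j,\qquad Q^\dagger e_i=0\ \text{ if }v_i>0.
$$

If $v$ has a positive eigenvalue, its top eigenspace is a quotient. If it has a negative eigenvalue, its bottom eigenspace is a sub. For $t=0$ this already contradicts stability. For $t\ne0$, stability gives $tv\le0$.

Now divide $I(sv)$ by $s$ and let $s\to\infty$. Monotone convergence gives

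$$
0\ \ge\ {\rm Tr}\,\mu v+\sum_{i,j}(v_j-v_i)|T_{ij}|^2-\sum_iv_i\|Q^\dagger e_i\|^2 ,
$$

in which the two sums contribute only non-negative terms. Replace $v$ by its truncation $v_\epsilon$. By the definition of $\mu$, the right-hand side becomes exactly $-t\,{\rm Tr}\,v_\epsilon$. As $\epsilon\downarrow0$ it converges to the original expression, again by monotone convergence. But $-t\,{\rm Tr}\,v_\epsilon$ increases as $\epsilon\downarrow 0$ and is eventually positive. This contradiction proves the claim. ∎

### Completing the Proof of Theorem 1

For $r\ne0$, the bijection follows from the above, Proposition 3 and King's theorem.

For $r=0$, identity (3) shows that any sub or quotient of a vortex is an orthogonal summand on which $Q^\dagger=0$ and $T$ is normal. These summands lie in $\ker Q_1^\dagger$, which has dimension $k$. So a vortex splits canonically into a normal $j\times j$ matrix and a stable vortex of charge $k-j$, and every such sum is a vortex. The same trace identity splits a solution of (1) into a normal matrix and a stable triple. The bijection follows in this case too.

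For analyticity, let $m$ be a stable triple near $m_0$. The pairs (4) are a holomorphic family $(T_m,Q_m)$ on a fixed Hilbert space. So are the pairs (5), once $\mathcal F^N/\iota_mV$ is identified with $(\iota_{m_0}V)^\perp$ by projecting along $\iota_mV$. In both cases $T_m-T_{m_0}$ is elementary.

Apply a fixed $\gamma\in1+W$ that makes the pair at $m_0$ a vortex. The functional $I_m(u)$ is jointly real-analytic. Its Hessian at $(m_0,0)$ is $\|\delta_u\|^2$, which is invertible by Lemma 5. The implicit function theorem gives a real-analytic family of critical points. ∎

The charge also measures the flux. Our solutions have $T=a^\dagger\oplus0+\alpha$ for $\vartheta<0$, and $T\oplus0=a+\alpha$ for $\vartheta>0$, with $\alpha$ Hilbert–Schmidt. Regulate the trace by a smooth cutoff in $a^\dagger a/\Lambda$. Its commutator with $X$ is bounded in Hilbert–Schmidt norm and tends weakly to zero as $\Lambda\to\infty$, so $\alpha$ drops out. What remains is ${\rm Tr}\int B=-2\pi k$.

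## 5 The Kähler Form

From now on $M=0$ and $r>0$. Both moduli spaces are then the complex manifold of observable $(Z,\psi)$ modulo $GL(V)$. We show that their Kähler potentials differ by a function on this manifold.

For $u,u'\in W_h$,

$$
\langle\delta_u,\delta_{u'}\rangle-\langle\delta_{u'},\delta_u\rangle={\rm Tr}\,\mu[u,u'].
$$

This is algebra for elementary operators, and extends by (W1). At a vortex, the spaces $\delta_{W_h}$ and $i\delta_{W_h}$ are therefore orthogonal for the real inner product. They are closed by Lemma 5.

The linearised equation $\delta\mu=0$ is orthogonality to the first space, and Gauss' law is orthogonality to the second. So the Manton norm of a tangent vector $\tau=(\delta T,\delta Q)$ to the holomorphic family is

$$
g_{\mathcal V}(\tau)=\inf_{\xi\in W}\|\tau+\delta_\xi\|^2.\tag{10}
$$

For the holomorphic family of Section 4, define

$$
K(m)=\|T_m\|^2+\|Q_m\|^2+\min_u I_m(u),
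$$

with the norms measured relative to $m_0$. By (8) and (9), transforming a pair by $\gamma=1+(\text{elementary})$ changes $K$ by

$$
t\log\det\gamma^\dagger\gamma.\tag{11}
$$

By approximation, transforming the whole family by a fixed $\gamma\in1+W$ changes $K$ by a constant. We may therefore assume that $m_0$ is a vortex. To second order, and up to pluriharmonic terms,

$$
K=\|\tau\|^2+\min_u\Big(2\,{\rm Re}\langle\tau,\delta_u\rangle+\tfrac12\|\delta_u\|^2\Big)=\|\tau\|^2-2\|p\tau\|^2,
$$

where $p$ projects onto $\delta_{W_h}$. Averaging over $\tau$ and $i\tau$ gives the Levi form $\|\tau\|^2-\|p\tau\|^2-\|p(i\tau)\|^2$, which is (10). Thus $K$ is a Kähler potential for $g_{\mathcal V}$.

The same calculation in finite dimensions gives the potential for $g_{\mathcal M}$:

$$
K_{\mathcal M}=\min_{\gamma\in GL(V)}\Big(\|\gamma Z\gamma^{-1}\|^2+\|\psi\gamma^{-1}\|^2+\rho\log\det\gamma^\dagger\gamma\Big).
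$$

Under $\gamma\in GL(V)$, this shifts by $-\rho\log|\det\gamma|^2$. We check that $K$ does the same.

For $\vartheta<0$, the family (4) is global and $K$ shifts by (11), with $t=-\rho$.

For $\vartheta>0$, the local family is related to (5) by the restriction of $P_m^\perp$ to $(\iota_{m_0}V)^\perp$. For this map,

$$
\det\gamma^\dagger\gamma=\frac{|\det\iota_{m_0}^\dagger\iota_m|^2}{\det\iota_{m_0}^\dagger\iota_{m_0}\,\det\iota_m^\dagger\iota_m}.
$$

The pair (5) depends only on the orbit of $m$. So by (11), up to pluriharmonic terms, $K$ is $\rho\log\det\iota^\dagger\iota$ plus a globally defined $GL(V)$-invariant function. This has the required shift, since $\iota\mapsto\iota\gamma^{-1}$.

In both cases $f=K-K_{\mathcal M}$ descends to the moduli space. This proves the first statement of Theorem 2(b). For $k=1$ it says that the internal $\mathbb{CP}^{N-1}$ has exactly the size $r$ given in (1).

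## 6 The Metric

We prove Theorem 2(a) and (c) in three steps. We bound the Higgs field, use the bound to remove the massive modes from (10), and compare what is left with $g_{\mathcal M}$ one cluster of vortices at a time. We write $\asymp$ for equivalence with constants uniform on the moduli space.

### A Bound on the Higgs Field

Use the polar decomposition of $Q$ to fix the gauge. This produces a positive invertible tame operator $G$, with $G-1$ compact.

For $\vartheta>0$,

$$
Q=\sqrt\beta\,GP^\perp,\qquad T=T_1=GT_0G^{-1},\qquad T_0=P^\perp aP^\perp.
$$

Put $\Psi=P^\perp a^\dagger P$. Then $[T_0,T_0^\dagger]=1+\Psi\Psi^\dagger$ and $\|\Psi\|^2=k$.

For $\vartheta<0$,

$$
Q=\sqrt\beta\begin{pmatrix}G\\0\end{pmatrix},\qquad T=\begin{pmatrix}T_1&\Psi\\0&Z\end{pmatrix},\qquad T_1=GT_0G^{-1},\qquad T_0=a^\dagger .
$$

Put $\Phi=G^{-1}\Psi$. The corresponding point of the moduli space is $[Z,{\rm ev}_Z\Phi]$. Two blocks of (2) read

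$$
[Z^\dagger,Z]+\Psi^\dagger\Psi=\rho,\qquad a\,G^2\Phi=G^2\Phi\,Z^\dagger.\tag{12}
$$

In particular $\|\Psi\|^2=k\rho$. In both cases write $c=\|\Psi\|^2$.

**Lemma 6.** $\ \max\big\{1-c/\beta,\ \tfrac12(1+c)^{-2c/\beta}\big\}\le G^2\le1$.

*Proof.* Let $\Pi$ project onto finitely many eigenvectors of $G$ with eigenvalues different from $1$. Put $b_+=\|\Pi T_1\Pi^\perp\|^2$ and $b_-=\|\Pi^\perp T_1\Pi\|^2$, and define $b^0_\pm$ in the same way from $T_0$. Comparing (3) with ${\rm Tr}\,\Pi[T_0,T_0^\dagger]=b^0_+-b^0_-$ gives, for either sign of $\vartheta$,

$$
\beta\,{\rm Tr}\,\Pi(1-G^2)=(b_+-b_+^0)-(b_--b_-^0)+\varepsilon,\qquad\varepsilon=\|\Pi\Psi\|^2\in[0,c].
$$

For a top eigenspace with eigenvalue above $1$, the left side is negative and the right side is not. Hence $G\le1$.

Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues below $1$, followed by $1$ if the list terminates. Let $\Pi$ project onto the first $j$ eigenvectors, and put $\kappa=\lambda_{j+1}^2/\lambda_j^2$. Then $b_+\le b_+^0/\kappa$ and $b_-\ge\kappa b_-^0$, so

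$$
\beta\sum_{i\le j}(1-\lambda_i^2)+(1-\kappa^{-1})\,b_+^0+(\kappa-1)\,b_-^0\le\varepsilon .
$$

This gives $G^2\ge1-c/\beta$, and shows that at most $2c/\beta$ eigenvalues have $\lambda_i^2<\frac12$. Moreover $b_+^0\ge1+\varepsilon$ for $\vartheta>0$, and $b_-^0\ge1$ for $\vartheta<0$. Either way $\kappa\le1+c$, and the other bound follows. ∎

### Removing the Massive Modes

We replace $g_{\mathcal V}$ by a simpler quadratic form $n$.

For $\vartheta>0$, put $\Delta=P^\perp\delta P\,P$ and $n(\tau)=\|\Delta\|^2$. This is the Grassmannian metric which appears at $e^2=\infty$ in [6]. It is positive definite, because $(Z,\psi)$ is recovered smoothly from $\iota V$.

The tangent vector is $\delta Q=-\sqrt\beta\,G\Delta$ and $\delta T=-G\Delta\Psi^\dagger G^{-1}$. Taking $\xi=0$ in (10) bounds $g_{\mathcal V}$ from above. Since $\xi Q$ vanishes on $\iota V$, we also have $g_{\mathcal V}\ge\beta\|G\Delta\|^2$. By Lemma 6, $g_{\mathcal V}\asymp n$.

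For $\vartheta<0$, put

$$
n(\tau)=\inf\big(\|\delta Z\|^2+\|\delta\Phi\|^2\big),\tag{13}
$$

where the infimum is over variations of $(Z,\Phi)$ that induce $\tau$ on $[Z,{\rm ev}_Z\Phi]$. Each gives a variation with $\delta Q=0$, in which $\delta T$ has the single column $(G\,\delta\Phi,\delta Z)$. By Lemma 4(i), these variations form one orbit under those $\xi$ that vanish on $\mathcal F^N$. Hence $g_{\mathcal V}\le n$.

For a general $\xi$, let $\xi'$ be its restriction to $\mathcal F^N$. This adds $\xi'\Psi$ to the column and $\sqrt\beta\,\xi'G$ to $\delta Q$. Let $\lambda$ be the bottom of the spectrum of $G$. The Cauchy–Schwarz inequality gives

$$
\lambda^2\Big(1+\frac{c}{\beta\lambda^2}\Big)^{-1}n\le g_{\mathcal V}\le n.
$$

So $g_{\mathcal V}\asymp n$ again. As $\rho\to0$ we have $c=k\rho$ and $\beta=1-\rho$, so $g_{\mathcal V}=(1+O(\rho))\,n$ uniformly.

### Clusters

Take any sequence of points and non-zero tangent vectors $\tau$, with either $\rho$ fixed or $\rho\to0$. It suffices to find a subsequence along which $n(\tau)/g_{\mathcal M}(\tau)$ is bounded above and below in the first case, and tends to $1$ in the second.

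After passing to a subsequence, the eigenvalues of $Z$ fall into clusters with centres $z_\alpha$. Each cluster has diameter $O(\sqrt\rho)$, and $|z_\alpha-z_{\alpha'}|/\sqrt\rho\to\infty$. Decompose $V=\bigoplus V_\alpha$ into the corresponding spectral subspaces. Locally, the moduli space is the product of the moduli spaces of the clusters, and $\tau=\sum\tau_\alpha$.

**Decoupling.** Suppose $[Z^\dagger,Z]=O(\rho)$ and $\Phi=O(\sqrt\rho)$. This covers the vortex data (12). It also covers solutions of (1), with $\Phi=\psi$ and variations restricted to constants, for which (13) is $g_{\mathcal M}$.

Put $Z$ in upper triangular form. The trace of $[Z^\dagger,Z]$ over the first $j$ basis vectors is minus the squared norm of the upper right block. So the strictly triangular part of $Z$ is $O(\sqrt\rho)$. Expanding the resolvent in this part shows that the $V_\alpha$ are asymptotically orthogonal. Listing cluster $\alpha$ first gives

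$$
Z=\begin{pmatrix}Z_\alpha&Y\\0&Z'\end{pmatrix},\qquad Z_\alpha=z_\alpha+O(\sqrt\rho).
$$

The off-diagonal block of the commutator is $Z_\alpha^\dagger Y-YZ'^\dagger=O(\rho)$. Since $(Z'-z_\alpha)^{-1}=o(\rho^{-1/2})$, it follows that $Y=o(\sqrt\rho)$. The diagonal block is therefore

$$
[Z^\dagger,Z]_{\alpha\alpha}=[Z_\alpha^\dagger,Z_\alpha]+o(\rho).\tag{14}
$$

Given any variation in (13), we can remove the off-diagonal blocks of $\delta Z$ by an off-diagonal $\xi\in{\rm End}\,V$ of size $o(\rho^{-1/2})\|\delta Z\|$. This changes $\delta\Phi$ by $\Phi\xi=o(1)\|\delta Z\|$. Conversely, variations of the separate clusters combine to a variation inducing $\tau$. So the norm (13) of $\tau$ is $1+o(1)$ times the sum of the norms (13) of the $\tau_\alpha$, computed from $(Z_\alpha,\Phi|_{V_\alpha})$.

**The quotient metric.** Apply this to solutions of (1). By (14), the matrices $\rho^{-1/2}(Z_\alpha-z_\alpha,\ \psi|_{V_\alpha})$ converge along a subsequence to a solution of (1) at level $1$. The limit is observable, so the orbit directions vary continuously near it. Hence the centred, rescaled clusters converge in their moduli spaces, and

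$$
g_{\mathcal M}(\tau)=(1+o(1))\sum_\alpha g_{\mathcal M}(\tau_\alpha).\tag{15}
$$

It remains to compare $n$ with this sum. We use the unitary translations $(U_zf)(w)=e^{-\bar zw-|z|^2/2}f(w+z)$, which tend weakly to zero as $z\to\infty$.

**Fixed $\vartheta>0$.** Choose convergent matrices representing the centred clusters. Up to a change of basis, $\iota|_{V_\alpha}$ is $U^\dagger_{\bar z_\alpha}$ applied to a convergent sequence. The same is true of its normalised variation, after passing to a subsequence. Different clusters are therefore asymptotically orthogonal, and $n(\tau)=(1+o(1))\sum n(\tau_\alpha)$. On a compact set of centred clusters, the positive forms $n$ and $g_{\mathcal M}$ are equivalent. With (15), this gives the required bounds.

**Fixed $\vartheta<0$.** Put

$$
\hat Z=\rho^{-1/2}(Z_\alpha-z_\alpha),\qquad\hat\Phi=\rho^{-1/2}\,U_{z_\alpha}\Phi|_{V_\alpha}.
$$

Both are bounded. For $Z_\alpha=z+S$ one has

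$$
{\rm ev}_{z+S}\Phi={\rm ev}_S(U_z\Phi)\,e^{\bar zS+|z|^2/2}.
$$

The last factor commutes with $S$, so it can be removed by $GL(V_\alpha)$. Thus the centred, rescaled cluster, and every variation of it, is described by the map

$$
(\hat Z,\hat\Phi)\ \longmapsto\ \big(\hat Z,\ \hat\psi={\rm ev}_{\sqrt\rho\hat Z}\,\hat\Phi\big).\tag{16}
$$

Its derivative is bounded. It also has a bounded right inverse, obtained by varying $\hat\Phi$ by constants. So $n(\tau_\alpha)\asymp g_{\mathcal M}(\tau_\alpha)$, provided that every limit of $(\hat Z,\hat\psi)$ is observable.

Suppose instead that, in the limit, $\hat Zy=\hat\lambda y$ and $\hat\psi y=0$ for a unit vector $y$. Let $\eta$ be the bounded map given by Lemma 4(i) for $U_{z_\alpha}\Phi|_{V_\alpha}$ and $Z_\alpha-z_\alpha$. The vector $f=(-GU_{z_\alpha}^\dagger\eta y,\ y)$ then satisfies $(T-z_\alpha-\sqrt\rho\,\hat\lambda)f\to0$. But (2) gives $[T^\dagger,T]\ge\rho$, so $\|(T-z)f\|^2\ge\rho\|f\|^2\ge\rho$ for every $z$. This is a contradiction.

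This proves the inequalities in Theorem 2(a). The quotient metric is complete, and hence so is $g_{\mathcal V}$.

**The limit $\rho\to0$.** Now $G=1+O(\rho)$. The second equation in (12) gives $(a-\bar z_\alpha)G^2\Phi|_{V_\alpha}=O(\rho)$. We have $U_z(a-\bar z)U_z^\dagger=a$, and $\|af\|\ge\|f\|$ on the orthogonal complement of the constants. So $\hat\Phi=\hat\psi+o(1)$.

The first equation in (12), together with (14), becomes

$$
[\hat Z^\dagger,\hat Z]+\hat\psi^\dagger\hat\psi=1+o(1).
$$

Thus $(\hat Z,\hat\psi)$ converges along a subsequence to a solution of (1). The derivative of (16) converges in norm to the orthogonal projection $(\delta\hat Z,\delta\hat\Phi)\mapsto(\delta\hat Z,\delta\hat\Phi(0))$. Therefore $n(\tau_\alpha)=(1+o(1))\,g_{\mathcal M}(\tau_\alpha)$. With (15), this proves Theorem 2(c). ∎

### The Symplectomorphism

We use Moser's method [12]. Flavour rotations act on $\psi$, and spatial rotations act by $Z\mapsto e^{i\theta}Z$. Both preserve both Kähler forms. After averaging $f$ and absorbing a constant into it, we have $\omega_{\mathcal V}=\omega_{\mathcal M}+dd^cf$ with $f$ invariant. For $s\in[0,1]$, the forms $\omega_s=\omega_{\mathcal M}+s\,dd^cf$ are Kähler.

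Let $\nu$ generate spatial rotations, with $\omega_s(\nu,\cdot)=-dJ_s$. Here $J_s=J_0+s\,d^cf(\nu)$, and $J_0$ is a positive multiple of $\|Z\|^2$. The function $J_0$ is proper on $\mathcal M_k(r)$, since $\|\psi\|^2=k\rho$.

Along the flow $Z\mapsto e^xZ$, the derivative of $J_s$ is the squared length of $\nu$ in the metric of $\omega_s$. By Theorem 2(a), this is at least $C^{-1}$ times the derivative of $J_0$. As $x\to-\infty$, every orbit enters a fixed compact set, because the eigenvalues of $Z$ tend to zero and its strictly triangular part is $O(\sqrt\rho)$. Hence $J_s\ge C^{-1}J_0-C'$, uniformly in $s$.

Define the invariant vector field $\Xi_s$ by $\omega_s(\Xi_s,\cdot)=-d^cf$. Then $\partial_sJ_s+dJ_s(\Xi_s)=0$, so $J_s$ is constant along its trajectories. These therefore stay in compact sets and exist for all $s\in[0,1]$, in both directions. The time-one flow is an equivariant diffeomorphism pulling $\omega_{\mathcal V}$ back to $\omega_{\mathcal M}$. This completes the proof of Theorem 2. ∎

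## 7 Summary and Discussion

We have derived the quotient (1) from the non-commutative vortex equations, for all charges, ranks and numbers of flavours, and on both sides of $\vartheta_c$. When $N_f=N$, the quotient also has the correct symplectic structure and the correct metric up to a bounded factor.

This justifies, for $\vartheta\neq0$, two common uses of the matrix model. First, $L^2$ harmonic forms on a complete manifold compute its reduced $L^2$ cohomology, which is unchanged by a bounded distortion of the metric. So $g_{\mathcal V}$ and $g_{\mathcal M}$ give the same number of normalisable supersymmetric ground states in each degree on the centred moduli space ${\rm Tr}\,Z=0$. Second, the matrix model is used as a phase space for vortices, as in [13]. By Theorem 2(b), it is symplectomorphic to the true one, equivariantly under rotations and flavour symmetry.

Theorem 2(c) also sharpens the relationship with instantons. Hanany and Tong realise $\mathcal M_k(r)$ as a Lagrangian submanifold of the non-commutative instanton moduli space, with $g_{\mathcal M}$ as the induced metric. As $\vartheta\downarrow\vartheta_c$, this embedding becomes an isometry for the physical metrics of both solitons.

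Some questions remain. Our constants are not controlled as $\vartheta\to0$, so we have not proved Theorem 2 on the commutative plane. We have not compared the metrics for $M>0$, where some zero modes are non-normalisable. Finally, the cluster argument gives no rate of convergence in Theorem 2(c). We expect the error to be $O(\rho)$.

## References

[1] A. Hanany and D. Tong, "Vortices, instantons and branes", hep-th/0306150.

[2] M. Eto, Y. Isozumi, M. Nitta, K. Ohashi and N. Sakai, "Moduli space of non-Abelian vortices", hep-th/0511088; "Solitons in the Higgs phase: the moduli matrix approach", hep-th/0602170. For semi-local vortices, see M. Eto et al., arXiv:0704.2218.

[3] S. Venugopalan and C. Woodward, "Classification of affine vortices", arXiv:1301.7052. C. H. Taubes, Commun. Math. Phys. **72** (1980) 277.

[4] D. P. Jatkar, G. Mandal and S. R. Wadia, "Nielsen–Olesen vortices in noncommutative Abelian Higgs model", hep-th/0007078.

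[5] D. Bak, K. Lee and J.-H. Park, "Noncommutative vortex solitons", hep-th/0011099. See also G. S. Lozano, E. F. Moreno and F. A. Schaposnik, hep-th/0011205.

[6] D. Tong, "The moduli space of noncommutative vortices", hep-th/0210010. The Grassmannian metric appears earlier in R. Gopakumar, M. Headrick and M. Spradlin, hep-th/0103256.

[7] S. K. Donaldson, Proc. London Math. Soc. **50** (1985) 1. C. T. Simpson, J. Amer. Math. Soc. **1** (1988) 867. S. B. Bradlow, J. Diff. Geom. **33** (1991) 169.

[8] A. D. King, "Moduli of representations of finite dimensional algebras", Quart. J. Math. **45** (1994) 515.

[9] G. Bhattacharya and M. Kontsevich, "A generalization of King's equation via noncommutative geometry", arXiv:2003.03171.

[10] J. M. Baptista and N. S. Manton, hep-th/0208001. R. I. García Lara and J. M. Speight, "The geometry of the space of vortices on a two-sphere in the Bradlow limit", arXiv:2210.00966.

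[11] W. O. Amrein, A. Boutet de Monvel and V. Georgescu, *$C_0$-Groups, Commutator Methods and Spectral Theory of $N$-Body Hamiltonians*, Birkhäuser (1996).

[12] J. Moser, "On the volume elements on a manifold", Trans. Amer. Math. Soc. **120** (1965) 286.

[13] D. Tong and C. Turner, "The quantum Hall effect in supersymmetric Chern–Simons theories", arXiv:1508.00580.
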